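\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lma}{Lemma}
\newtheorem{qst}{Question}
\newtheorem*{lithm}{Li's theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bi}{\operatorname{bridge}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Total curvatures of links in curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Milnor, the infimum of total curvature over the Euclidean
representatives of a link is $2\pi$ times its bridge-index. This is shown
to fail in every Riemannian $3$-manifold which is not flat. In hyperbolic
space the identity is restored by adding the area of the cone over the
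link from an ideal point.

Consequently, total curvature in hyperbolic space is at least $\pi$ times
the bridge-index. Knots are constructed which show that the constant $\pi$
is optimal. In every Hadamard $3$-manifold, the bridge-index is at most
quadratic in the total curvature.
\end{abstract}

\maketitle

\section{Introduction}
A {\em link} is an isotopy class of embeddings in $\R^3$ of a finite
union of circles, and a {\em knot} is a link with one component. The
{\em bridge-index} $\bi(L)$ is the least number of local maxima of the
height function on a representative of $L$.

By a {\em Hadamard manifold} we mean a complete, simply connected
Riemannian $3$-manifold $M$ of non-positive sectional curvature. It is
diffeomorphic to $\R^3$, so a link $L$ has representatives $c$ in $M$. We
write $T(c)$ for the total curvature of $c$, and $\kappa_M(L)$ for the
infimum of $T(c)$. Milnor \cite{M1} found that
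\begin{equation}\label{milnor}
\kappa_{\R^3}(L)=2\pi\bi(L).
\end{equation}
Ekholm and Weistrand \cite{EW} examined what happens to this identity
when only holonomic curves, the $2$-jet extensions of functions, are
admitted. They bounded the infimum of total curvature from both sides in
terms of braid- and bridge-index, and proved that the infimum becomes
$2\pi$ times the braid-index once total absolute torsion is added. The
lower bounds for total curvature in both papers come from averaging over
the linear functions on $\R^3$.

For knots of bridge-index one and two, \eqref{milnor} is known to be
independent of this linear structure. Fenchel's inequality $T\ge2\pi$ for
closed curves holds in all Hadamard manifolds \cite{BH}, \cite{Ts}. The
inequality $T\ge4\pi$ for non-trivial knots, due to F\'ary \cite{F} and
Milnor, was extended to hyperbolic space by Brickell and Hsiung
\cite{BH}, to Hadamard manifolds by Alexander and Bishop \cite{AB} and by
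Schmitz \cite{Sc}, and to CAT(0) spaces by Stadler \cite{St}. These
results do not distinguish bridge-index two from higher bridge-index.

Here we admit all curves and let the metric vary. It turns out that
\eqref{milnor} holds only in flat space, and we determine what replaces
it in the hyperbolic space $\Hy^3$ of curvature $-1$. Fix an ideal point
of $\Hy^3$, and let $\area(c)$ be the area, counted with multiplicity,
swept out by the geodesic rays from $c$ to this point (see
Section~\ref{secdef}).

\begin{thm}\label{thmcone}
For every link $L$,
$$
\inf_c\bigl(T(c)+\area(c)\bigr)=2\pi\bi(L),
$$
where $c$ ranges over the representatives of $L$ in $\Hy^3$.
\end{thm}
\noindent
The proof is in Section~\ref{pfcone}. It replaces Milnor's random linear
function by the minimum of a Poisson family of functions with totally
geodesic level sets.

\begin{thm}\label{thmhyp}
For every link $L$,
\begin{equation}\label{bounds}
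\pi\bi(L)\le\kappa_{\Hy^3}(L)\le2\pi\bi(L).
\end{equation}
\end{thm}
\noindent
This is deduced in Section~\ref{pfhyp}. By the results quoted above, the
upper bound is attained by all unlinks and all $2$-bridge knots. The
constant in the lower bound cannot be improved either:

\begin{prp}\label{prpex}
For all $m,j\ge3$ there is a knot $K(m,j)$ with
$$
\bi(K(m,j))\ge(m-1)(j-1)+1,\qquad \kappa_{\Hy^3}(K(m,j))\le\pi mj.
$$
\end{prp}
\noindent
The knots are described in Section~\ref{secknots} and the proposition is
established in Section~\ref{pfex}. The bound on the bridge-index uses a
theorem of Li \cite{Li} on Heegaard genus. Already $K(3,3)$ violates
\eqref{milnor}: it needs five bridges, and it has representatives of
total curvature less than $9\pi+\epsilon$ for every $\epsilon>0$. As
$m,j\to\infty$, the ratio of $\kappa_{\Hy^3}$ to the bridge-index tends to
$\pi$. Since $\area(c)\le T(c)$, it follows too that the area term in
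Theorem~\ref{thmcone} cannot be multiplied by a constant less than $1$.

The knots $K(3,j)$ detect an arbitrarily small amount of negative
curvature. This leads to a converse of Milnor's theorem.

\begin{thm}\label{thmflat}
Let $M$ be a Riemannian $3$-manifold whose curvature tensor is non-zero
at $p$. Every coordinate ball around $p$ contains a representative $c$ of
some knot $K$ with $T(c)<2\pi\bi(K)$. In particular, $\R^3$ is the only
Hadamard manifold $M$ such that $\kappa_M(K)=2\pi\bi(K)$ for all knots
$K$.
\end{thm}
\noindent
See Section~\ref{pfflat} for the proof. For surfaces, Langevin and
Solanes \cite{LS} showed that the Chern--Lashof inequality fails in
$\Hy^3$. For curves, Theorem~\ref{thmflat} says that the inequalities of
Fenchel and F\'ary--Milnor, which hold in non-positive curvature, do not
extend to a Milnor inequality there.

Total curvature does still control the bridge-index in all Hadamard
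manifolds.

\begin{thm}\label{thmhad}
For every Hadamard manifold $M$ and every link $L$,
$$
\bi(L)\le3\,\kappa_M(L)^2.
$$
\end{thm}
\noindent
Section~\ref{pfhad} contains the proof. We do not claim that this bound
is sharp, and we leave open the following question.

\begin{qst}
Does $\pi\bi(L)\le\kappa_M(L)$ hold for every Hadamard manifold $M$ and
every link $L$?
\end{qst}
\noindent
By Proposition~\ref{prpex}, no larger constant is possible.

\section{Total curvature and cone area}\label{secdef}
\subsection{Total curvature}
Representatives $c$ of links are piecewise smooth embeddings, regular on
each piece. At a corner $x$, let $t^-$ and $t^+$ be the incoming and
outgoing unit tangent vectors. The angle $\theta(x)$ between them is
required to be less than $\pi$. If all pieces are geodesic segments, $c$
is a {\em polygon}.

\begin{dfn}
The {\em total curvature} of $c$ is
$$
T(c)=\int_c\kappa\,ds+\sum_x\theta(x),
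$$
where $\kappa$ is the geodesic curvature and $x$ runs over the corners.
\end{dfn}

We use two standard approximations. Corners can be rounded with an
arbitrarily small change in $T$. A sufficiently fine polygon inscribed in
$c$, with the corners of $c$ among its vertices, represents the same
link, and its total curvature tends to $T(c)$ as the mesh tends to $0$.

\begin{lma}\label{small}
Let $M$ be a Riemannian $3$-manifold, $L$ a link and $\epsilon>0$. Any
coordinate ball in $M$ contains representatives $c$ of $L$ of arbitrarily
small length with $T(c)<2\pi\bi(L)+\epsilon$.
\end{lma}
\begin{proof}
By \eqref{milnor} there is such a curve $c_0$ in the tangent space at a
point $p$ of the ball. As $r\to0$, the total curvature of $\exp_p(rc_0)$
tends to that of $c_0$.
\end{proof}

\subsection{Cone area}
We use the upper half-space model
$$
\Hy^3=\{x=(z,y)\colon z\in\R^2,\ y>0\},
$$
with the chosen ideal point at infinity, and identify $w\in\R^2$ with
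$(w,0)$. In this subsection and in Section~\ref{pfcone}, norms, inner
products, unit vectors and gradients are Euclidean. Euclidean and
hyperbolic angles agree. Let $e$ be the upward unit vector.

\begin{dfn}
The {\em cone area} of a curve $c$ in $\Hy^3$ is
$\area(c)=\int_c|dz|/y$.
\end{dfn}
\noindent
This is the hyperbolic area swept out by the vertical rays above $c$. It
is continuous under the polygonal approximation above. Brickell and
Hsiung \cite{BH} used areas of cones to strengthen the inequalities of
Fenchel and F\'ary--Milnor. There the area is subtracted from $T$, whereas
in Theorem~\ref{thmcone} it is added.

\begin{lma}\label{arealemma}
Let $c$ be a polygon in $\Hy^3$. At a vertex $x$, let $\alpha^\pm(x)$ be
the angle between $t^\pm$ and $e$. Then
$$
\area(c)=\sum_x\bigl(\alpha^-(x)-\alpha^+(x)\bigr).
$$
\end{lma}
\begin{proof}
A non-vertical edge can be parametrized as
$(z_0-Rv\cos\alpha,\,R\sin\alpha)$, where $v\in\R^2$ is a unit vector and
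$\alpha$ increases. The angle between its tangent and $e$ is then
$\alpha$, and $|dz|/y=d\alpha$. On a vertical edge this angle is constant
and $dz=0$. So each edge contributes the angle at its end minus the angle
at its start. Now collect the terms by vertices.
\end{proof}

\section{Proof of Theorem~\ref{thmcone}}\label{pfcone}
By Lemma~\ref{small}, the infimum is at most $2\pi\bi(L)$. We must show
that
\begin{equation}\label{main}
2\pi\bi(L)\le T(c)+\area(c)
\end{equation}
for every representative $c$. By approximation we may assume that $c$ is
a polygon whose vertical projection to $\R^2$ is a generic link diagram.

\begin{lma}\label{height}
Let $u\colon\Hy^3\to\R$ be continuous and strictly increasing along each
vertical line. Suppose that $u\circ c$ is piecewise strictly monotone and
has $n$ local minima. Then $\bi(L)\le n$.
\end{lma}
\begin{proof}
Write $c(t)=(z(t),y(t))$. At each double point of the diagram, $u$ orders
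the two branches as $y$ does. So does any function $h$ uniformly close to
$u\circ c$, and we may take $h$ to be a Morse function with $n$ local
minima. The curve $(z(t),h(t))$ has the same diagram as $c$, and its
height function has $n$ local maxima.
\end{proof}

We choose $u$ at random. Let $\Pi$ be a Poisson point process in
$\R^2\times(0,\infty)$ whose intensity is Lebesgue measure, and put
$$
u(x)=\inf_{(w,s)\in\Pi}\;s\,|x-w|^3 .
$$
Random functions of this kind go back to de Haan \cite{dH}. With the
exponent $4$ in place of $3$, the regions where the individual terms are
minimal form the ideal Poisson--Voronoi tessellation of \cite{DC}. The
exponent $3$ is chosen to give property (b) below.

\begin{lma}\label{random}
\begin{itemize}
\item[{\rm(a)}] Almost surely, on each compact subset of $\Hy^3$, the
function $u$ is the minimum of finitely many of the terms $s|x-w|^3$.
\item[{\rm(b)}] For fixed $x$, almost surely $u$ is smooth near $x$, and
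$\nu(x)=\nabla u(x)/|\nabla u(x)|$ is uniformly distributed on the
hemisphere $\{\nu\in S^2\colon\la\nu,e\ra>0\}$.
\end{itemize}
\end{lma}
\begin{proof}
Fix $x=(z,y)$. The measure $y|x-w|^{-3}\,dw$ on $\R^2$ is the solid angle
as seen from $x$. Thus it has mass $2\pi$, and the map
$w\mapsto(x-w)/|x-w|$ carries it to the area measure on the upper
hemisphere.

The substitution $h=s|x-w|^3$ turns $\Pi$ into a Poisson process of
points $(w,h)$ with intensity $|x-w|^{-3}\,dw\,dh$. This is the product
of a finite measure and Lebesgue measure. Hence the values $h$ form a
Poisson process of constant finite rate on $(0,\infty)$, and the
corresponding points $w$ are independent of them, each with density
$\frac{y}{2\pi}|x-w|^{-3}$. In particular, the values $h$ are distinct
and only finitely many lie below any given bound.

On a compact set $Q$, the ratio $|x'-w|/|x-w|$ is bounded below by a
positive constant, uniformly in $x'\in Q$ and $w\in\R^2$. Since $u$ is
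bounded above on $Q$, only finitely many terms matter there. This proves
(a). Near $x$, the function $u$ equals the single term with the least
value of $h$. So $\nu(x)=(x-w)/|x-w|$, where $w$ has the density just
found. This proves (b).
\end{proof}

By (a), $u$ is almost surely continuous and strictly increasing along
vertical lines. The level sets of $|x-w|$ are hyperbolic planes. An edge
of $c$ therefore meets each of them at most once, unless its endpoints are
equidistant from $w$, which happens only for a null set of $w$. So,
almost surely, every term $s|x-w|^3$ is strictly monotone on every edge.
A minimum of finitely many strictly monotone functions on an interval
first increases and then decreases, where either part may be absent.
Thus $u\circ c$ is piecewise strictly monotone, and all its local minima
are vertices.

If a vertex $x$ is a local minimum, then $\nu(x)$ lies in the set
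$$
\{\nu\in S^2\colon\la\nu,e\ra\ge0,\ \la\nu,t^+\ra\ge0,\
\la\nu,-t^-\ra\ge0\}.
$$
By Girard's formula, the intersection of three hemispheres has area
$2\pi$ minus the sum of the three angles between their poles. (Degenerate
cases follow by continuity.) Here these angles are $\alpha^+$,
$\pi-\alpha^-$ and $\pi-\theta$, so the area is
$\theta+\alpha^--\alpha^+$. By (b) and Lemma~\ref{arealemma}, the
expected number of local minima of $u\circ c$ is at most
$$
\frac1{2\pi}\sum_x\bigl(\theta(x)+\alpha^-(x)-\alpha^+(x)\bigr)
=\frac{T(c)+\area(c)}{2\pi}.
$$
By Lemma~\ref{height}, this number is almost surely at least $\bi(L)$.
This proves \eqref{main}.\qed

\section{Proof of Theorem~\ref{thmhyp}}\label{pfhyp}
The upper bound is Lemma~\ref{small}. At a vertex of a polygon, the
triangle inequality on $S^2$ gives $\alpha^--\alpha^+\le\theta$. Hence
$\area(c)\le T(c)$ for polygons, by Lemma~\ref{arealemma}, and for all
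representatives by approximation. Now \eqref{main} yields
$2\pi\bi(L)\le2T(c)$.\qed

\section{The knots $K(m,j)$}\label{secknots}
Fix $m,j\ge3$. The knots are assembled from two kinds of pieces. Write
$$
S^3=(\partial D\times D^2)\cup(D\times\partial D^2),
$$
where $D$ is a disk containing a set $Q$ of $j$ interior points. Thus
$Q\times\partial D^2$ is a trivial closed braid. Choose three disjoint
closed arcs $I_1,I_2,I_3$ in $\partial D^2$.

\begin{dfn}
A {\em junction} is a copy of
$$
X=(\partial D\times D^2)\cup\bigcup_{i=1}^3D\times I_i,
$$
together with the three {\em bundles} of arcs $Q\times I_i$. An {\em end}
is a ball containing a trivial tangle of $j$ arcs.
\end{dfn}

The manifold $X$ is $S^3$ with three open balls removed. Every
permutation of its boundary spheres is induced by an
orientation-preserving symmetry of the junction. On each boundary sphere
of a junction or an end, the arcs have $2j$ endpoints, which we call
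{\em marked points}.

\begin{dfn}
Take $m-2$ junctions and glue each to the next along one boundary sphere.
Glue an end to each of the $m$ remaining spheres. The gluing maps are
arbitrary orientation-reversing homeomorphisms which match the marked
points. The resulting link in $S^3$ is said to be {\em of type $(m,j)$}.
\end{dfn}

\begin{lma}\label{bridge}
There is a knot of type $(m,j)$ whose bridge-index is at least
$(m-1)(j-1)+1$.
\end{lma}
\noindent
We prove this in Section~\ref{pfbridge}, and let $K(m,j)$ be such a knot.

\section{Proof of Proposition~\ref{prpex}}\label{pfex}
We first state the remaining geometric lemma and deduce the proposition.
The proofs of the lemmas follow.

The idea is to run the bundles of a junction along the three sides of a
geodesic triangle. At a vertex, both adjacent bundles leave the triangle
in the same direction, so the curvature needed is proportional to the
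angle sum. A height function cannot be monotone along the strands through
all three vertices, since three is odd, and this will cost about $j/2$
extra maxima. In $\R^3$ the angle sum $\pi$ pays for these maxima exactly.
In negative curvature it does not.

\begin{dfn}
Let $M$ be a Riemannian $3$-manifold, with coordinates $(x_1,x_2,x_3)$ on
a ball. An {\em $m$-track} $\Gamma$ in this ball is a union of $m-2$
geodesic triangles, regarded as closed curves, and $2m-3$ geodesic
segments, called {\em stems}, such that:
\begin{itemize}
\item[{\rm(i)}] One stem leaves each vertex of each triangle, in the
direction opposite to the bisector of the angle there.
\item[{\rm(ii)}] Each triangle except the last is joined to the next by a
stem. The other $m$ stems have a free endpoint.
\item[{\rm(iii)}] Projection to the $x_1x_2$-plane is injective on
$\Gamma$ and an immersion on each side and each stem. The image of each
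triangle bounds a disk whose interior misses the image of $\Gamma$.
\end{itemize}
The sum of all angles of the triangles is denoted by $\Sigma(\Gamma)$.
\end{dfn}

\begin{lma}\label{carry}
Let $\Gamma$ be an $m$-track and $\epsilon>0$. Every link of type $(m,j)$
has a representative $c$ arbitrarily close to $\Gamma$ with
$$
T(c)<\pi mj+j\,\Sigma(\Gamma)+\epsilon.
$$
\end{lma}
\noindent
The proof is given in Section~\ref{pfcarry}.

Use the Klein model of $\Hy^3$, and work in the hyperbolic plane $x_3=0$.
Take an equilateral triangle of circumradius $R$, and attach at each
vertex a segment of length $1$ as in (i). For large $R$, the lines
perpendicular to these segments at their far endpoints are disjoint. They
bound a convex region $\Omega$ which contains the triangle and the
segments. Reflect $\Omega$ in one of its boundary lines, reflect the new
region in one of its other boundary lines, and continue until there are
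$m-2$ regions. Their interiors are disjoint, and the images of the
triangle and the segments form an $m$-track $\Gamma_R$.

As $R\to\infty$, the angles of the triangle tend to $0$, and so does
$\Sigma(\Gamma_R)$. Lemma~\ref{carry} gives
$\kappa_{\Hy^3}(K(m,j))\le\pi mj$. The bound on the bridge-index is
Lemma~\ref{bridge}.\qed

\subsection{Proof of Lemma~\ref{carry}}\label{pfcarry}
Vectors are added in the given coordinates, and $e$ denotes the
coordinate vector in the $x_3$-direction. Let $\delta>0$ be small. Number
the sides of each triangle $r=0,1,2$, and replace side $r$ by its $j$
translates by $\delta he$, where $h=rj+1,\dots,rj+j$. Then $2j$ arcs
terminate above each vertex, at distinct heights.

Parametrize a stem by $\gamma(t)$, $0\le t\le1$, and let $n(t)$ be the
unit normal of its projection in the $x_1x_2$-plane. Replace the stem by
the arcs
$$
\gamma(t)+\delta\bigl(a_i(t)\,n(t)+b_i(t)\,e\bigr),\qquad1\le i\le2j,
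$$
where the paths $(a_i,b_i)$ form a smooth braid which does not depend on
$\delta$. Near an endpoint which is a vertex of a triangle, these paths
are constant and equal to $(0,h)$, with $h$ running through the $2j$
values found at that vertex. At a free endpoint they come together in
pairs, with distinct derivatives. For small $\delta$ the result is an
embedded link $c_\delta$.

To identify this link, flatten $\Gamma$ into the plane by a vertical
isotopy. For each stem choose a circle in the plane which meets $\Gamma$
just once, transversely in that stem. These circles can be chosen
disjoint, and they are the equators of disjoint spheres, each of which
meets $c_\delta$ in $2j$ points. Cut $S^3$ along the spheres.

A piece containing a free endpoint is a braid closed off by $j$ caps, so
it is an end. In a piece containing a triangle, we can push the three
boundary spheres along the braids and just past the vertices. What
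remains is the complement of three balls centered on an unknotted circle,
with $j$ parallel arcs along each of the three remaining arcs of the
circle. This is a junction. Thus $c_\delta$ is of type $(m,j)$.

Inserting a braid in a stem composes the corresponding gluing map with
the mapping class of that braid. The braid group on $2j$ strands maps
onto the mapping class group of the sphere with $2j$ marked points. So
every link of type $(m,j)$ is obtained by a suitable choice of braids.

Finally let $\delta\to0$. Each smooth arc of $c_\delta$ converges in
$C^2$ to a geodesic segment, so $\int\kappa\,ds\to0$. Above a vertex with
angle $\varphi$ there are $2j$ corners, and by (i) each of their angles
$\theta$ tends to $\varphi/2$. The only other corners are the $mj$ caps,
and each contributes less than $\pi$. Hence
$\limsup T(c_\delta)\le\pi mj+j\Sigma(\Gamma)$.\qed

\subsection{Complicated gluing maps}\label{secfar}
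Let $S$ be the boundary sphere of an end. The double cover of the end,
branched along its arcs, is a handlebody $H$ of genus $j-1\ge2$. Put
$F=\partial H$. Let $d$ be the distance in the curve complex of $F$, and
let $\D$ be the set of {\em meridians}, the essential curves on $F$ which
bound disks in $H$. Let $G$ be the group of lifts to $F$ of the
orientation-preserving homeomorphisms of $S$ which fix every marked
point.

\begin{lma}\label{far}
For every finite non-empty set $\U$ of essential curves on $F$, the
distance $d(\phi\,\U,\D)$ is unbounded as $\phi$ ranges over $G$.
\end{lma}
\begin{proof}
We adapt an argument of Kobayashi \cite{K} and Hempel \cite{H} to the
group $G$. See \cite{FLP} for the facts used about measured foliations.

Push the arcs of the end onto disjoint arcs in $S$, and surround these by
disjoint disks $E_1,\dots,E_j$. Cut the rest of $S$ into $j-2$ pairs of
pants by $j-3$ further curves. Together with the $\partial E_i$, this
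gives $2j-3$ curves which bound disjoint disks in the complement of the
tangle. Each of them lifts to two curves on $F$. The preimage of $E_i$ is
an annulus, and the preimage of each pair of pants consists of two pairs
of pants. Identifying the two boundary curves of each annulus, we obtain
a pants decomposition $\mathcal P$ of $F$ by meridians.

Let $W$ be the open set of projective measured foliations $\lambda$ on
$F$ whose intersection numbers satisfy
$$
i(\lambda,p_1)<i(\lambda,p_2)+i(\lambda,p_3)
$$
whenever $p_1,p_2,p_3$ are the boundary curves, in any order, of a pair
of pants of $\mathcal P$. No meridian lies in $W$. Indeed, put a meridian
$\beta$ in minimal position with respect to $\mathcal P$. If it misses
$\mathcal P$, the inequalities fail. Otherwise, intersect a disk bounded
by $\beta$ with the disks bounded by $\mathcal P$. An outermost arc of
intersection shows that $\beta$ contains an essential arc in some pair of
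pants with both endpoints on the same boundary curve $p_1$. Then
$i(\beta,p_1)>i(\beta,p_2)+i(\beta,p_3)$.

Choose a tree in $S$ dual to the $2j-3$ curves, with a trivalent vertex
in each pair of pants and a leaf at one of the two marked points of each
$E_i$. Let $\mu$ be the boundary of a thin neighborhood of this tree. The
preimage $\tilde\mu$ of $\mu$ crosses each pair of pants in three arcs
joining different boundary curves, and each annulus in two spanning arcs.
So there are no bigons, and $i(\tilde\mu,p)=2$ for every
$p\in\mathcal P$. Let $\tau$ be the product of the right-handed Dehn
twists along the one or two components of $\tilde\mu$. It is a lift of
the twist along $\mu$ or of its square, so it represents an element of
$G$.

Let $\phi_0\in G$ be a lift of a pseudo-Anosov map of the marked sphere.
One-pronged singularities occur only at marked points and lift to regular
points, so $\phi_0$ is pseudo-Anosov. Its attracting foliation
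$\lambda_0$ is invariant under the covering involution. It therefore has
the same intersection number $a>0$ with each component of $\tilde\mu$.
The estimate for Dehn twists \cite[Proposition 3.4]{FM}, extended to
foliations by continuity, gives
$$
|\,i(\tau^n\lambda_0,p)-2an\,|\le i(\lambda_0,p),
\qquad p\in\mathcal P,\ n\ge1.
$$
Fix $n$ so large that $\lambda=\tau^n\lambda_0$ lies in $W$.

For $\beta\in\U$, the curves $\beta_k=\tau^n\phi_0^k\beta$ converge
projectively to $\lambda$. We claim that $d(\beta_k,\D)\to\infty$, which
proves the lemma. If not, there are an integer $r$ and, for infinitely
many $k$, curves $\beta_k=\beta_k^0,\beta_k^1,\dots,\beta_k^r$ such that
$\beta_k^r\in\D$ and consecutive curves have intersection number zero.
Along a subsequence, each $\beta_k^l$ converges projectively to a
foliation $\lambda^l$. Then $\lambda^0=\lambda$ and
$i(\lambda^l,\lambda^{l+1})=0$. Since $\lambda$ is the attracting
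foliation of a pseudo-Anosov map, only multiples of $\lambda$ have
intersection number zero with it. So $\lambda^r=\lambda$, and
$\beta_k^r\in W$ for large $k$. But $W$ contains no meridian.
\end{proof}

\subsection{Proof of Lemma~\ref{bridge}}\label{pfbridge}
Let $g(Y)$ denote the Heegaard genus of a compact $3$-manifold $Y$, that
is, the least genus of a surface which splits $Y$ into two compression
bodies. We use the following case of Theorem 1.2 and Corollary 1.6 in the
arXiv version of \cite{Li}.

\begin{lithm}
Let $M_1$ and $M_2$ be compact, orientable, irreducible $3$-manifolds,
with boundary components $F_1$ and $F_2$ of the same genus $g\ge2$.
Suppose that $M_1$ has incompressible boundary and is not an $I$-bundle,
and that $M_2$ either has these two properties or is a handlebody. There
are a constant $C$ and non-empty sets $\U_i$ of essential curves on
$F_i$, depending only on these data, with the following properties. The
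set $\U_i$ is finite unless $M_i$ is a handlebody, in which case it is
the set of meridians. If a gluing map $f\colon F_1\to F_2$ satisfies
$d(f\,\U_1,\U_2)>C$, then $Y=M_1\cup_fM_2$ is irreducible, $\partial Y$
is incompressible or empty, and
$$
g(Y)=g(M_1)+g(M_2)-g.
$$
\end{lithm}

Let $P$ be the double cover of $D$ branched at $Q$. The double branched
cover of a junction is
$$
N=(\partial P\times D^2)\cup\bigcup_{i=1}^3P\times I_i .
$$
It is a union of handlebodies glued along annuli which are incompressible
on both sides, so it is irreducible. It has three boundary components,
each of which is a double of $P$ and has genus $j-1$. The manifold $N$
deformation retracts onto a union of three copies of $P$ with a common
boundary. Under this retraction a boundary component maps by a homotopy
equivalence onto the union of two of the copies. That union is a retract,
since the third copy can be folded onto the first. Hence $\partial N$ is
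incompressible.

In any Heegaard splitting of $N$, two of the three boundary components
lie in the same compression body. The genus of the positive boundary of a
compression body is at least the sum of the genera of its negative
boundary components. Therefore
\begin{equation}\label{twog}
g(N)\ge2(j-1).
\end{equation}
An orientable $I$-bundle over a closed surface, with boundary components
of genus $j-1$, has Heegaard genus at most $j$. Since $j\ge3$, a manifold
with such boundary components and Heegaard genus at least $2(j-1)$ is not
an $I$-bundle.

We next choose provisional gluing maps which give a knot. Suppose that
two tangles, each with $j$ arcs and no closed components, are glued to
two boundary spheres of a junction. We can arrange that each of their
arcs joins the two bundles which meet the sphere in question. The result
is again a tangle with $j$ arcs and no closed components. Proceeding
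along the chain of junctions, we reach one such tangle, to which the last
end must be glued. We match the marked points so that the arcs form a
single circle. This remains true if the gluing maps are later composed
with homeomorphisms which fix every marked point.

Now build the double branched cover, starting with the cover $N$ of the
first junction. Add the other junctions in order, and then the ends. We
maintain the following properties of the cover $Y$ of the part already
built: $Y$ is irreducible, its boundary is incompressible, and
$g(Y)\ge2(j-1)$. In particular $Y$ is not an $I$-bundle.

Let $Z$ be the cover of the next piece, so that $Z=N$ or $Z=H$. Apply
Li's theorem with $M_1=Y$ and $M_2=Z$. Identify the relevant boundary
component of $Z$ with the surface $F$ of Section~\ref{secfar}, compatibly
with the branched coverings, and in the natural way if $Z=H$. Then $\U_2$
is either $\D$ or a finite set. In both cases it lies within a bounded
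distance of $\D$. Let $f$ be a lift of the provisional gluing map. By
Lemma~\ref{far}, there is $\phi\in G$ with $d(\phi f\,\U_1,\U_2)>C$. We
modify the provisional gluing map by the homeomorphism which $\phi$
covers. The new manifold is irreducible, its boundary is incompressible
or empty, and its Heegaard genus is
$$
g(Y)+g(Z)-(j-1).
$$
By \eqref{twog}, each junction raises the genus by at least $j-1$, while
an end leaves it unchanged. So the induction continues.

We finish with a knot $K$ of type $(m,j)$ whose double branched cover has
Heegaard genus at least
$$
2(j-1)+(m-3)(j-1)=(m-1)(j-1).
$$
A bridge sphere with $b$ bridges lifts to a Heegaard surface of genus
$b-1$. Hence $\bi(K)\ge(m-1)(j-1)+1$.\qed

\section{Proof of Theorem~\ref{thmflat}}\label{pfflat}
Choose a plane $\sigma\subset T_pM$ with sectional curvature
$k_\sigma\ne0$, and normal coordinates at $p$ in which $\sigma$ is the
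$x_1x_2$-plane. Fix a triangle in $\sigma$ with vertices $v_1,v_2,v_3$
and area $a$. Let $\Delta_r$ be the geodesic triangle with vertices
$\exp_p(rv_i)$. Its angle sum has the classical expansion
\begin{equation}\label{excess}
\Sigma(r)=\pi+k_\sigma ar^2+O(r^3).
\end{equation}
To see this, rescale by $1/r$. The metric becomes $g_0+r^2h+O(r^3)$,
where $g_0$ is Euclidean, and the $r^2$-term of the angle sum is linear
in $h$. By symmetry it vanishes on the part of $h$ which is odd under
reflection in $\sigma$. For the even part the plane $\sigma$ is totally
geodesic, and the Gauss--Bonnet formula gives \eqref{excess}.

Fix a small $r$. If $k_\sigma>0$, then $\Delta_r$ is an unknot with total
curvature $3\pi-\Sigma(r)<2\pi$.

If $k_\sigma<0$, then $\Sigma(r)<\pi$. After rescaling, $\Delta_r$ is
$C^1$-close to a triangle in $\sigma$, so attaching three short stems to
it gives a $3$-track. Choose $j\ge3$ with $j(\pi-\Sigma(r))>2\pi$. Then
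$$
3\pi j+j\,\Sigma(r)<2\pi(2j-1)\le2\pi\bi(K(3,j)),
$$
by Lemma~\ref{bridge}. Lemma~\ref{carry} provides a representative $c$ of
$K(3,j)$ with $T(c)<2\pi\bi(K(3,j))$.

The last assertion follows, because a flat Hadamard manifold is isometric
to $\R^3$.\qed

\section{Proof of Theorem~\ref{thmhad}}\label{pfhad}
Let $c$ be a smooth representative of $L$ in $M$, and put $T=T(c)$. By
Fenchel's inequality in $M$, the number of components is at most
$T/2\pi$. So $c$ can be divided into
$$
n\le T+\frac{T}{2\pi}
$$
arcs, each of total curvature at most $1$. Let $q_1,\dots,q_n$ be their
initial points. Inscribe a polygon $c'$ which represents $L$ and has the
$q_i$ among its vertices. We take it so fine that $T(c')<T+1$, and that on
each of the $n$ polygonal arcs the angles $\theta$ at the interior
vertices have sum less than $\pi/3$.

Let $\rho_i$ be the distance from $q_i$. Along the $i$-th arc, consider
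the angle between the tangent and $\nabla\rho_i$. It is zero on the first
edge. It does not increase along edges, since $\rho_i$ is convex, and at
a vertex $x$ it increases by at most $\theta(x)$. So it stays below
$\pi/3$. Put $f_i=\sqrt{\rho_i^2+\epsilon}$. For small $\epsilon>0$ we
then have
\begin{equation}\label{half}
\la\nabla f_i,t^-\ra>\tfrac12
\end{equation}
at every interior vertex of the $i$-th arc. Each $f_i$ is smooth and
proper, has positive definite Hessian, and satisfies $|\nabla f_i|\le1$.

Choose $\lambda_1,\dots,\lambda_n$ independently and uniformly in
$(0,1)$, and let $u=\sum\lambda_if_i$. This function is proper and has a
single critical point, a non-degenerate minimum. By the Morse lemma and
the gradient flow, some diffeomorphism $M\to\R^3$ turns $u-\min u$ into
$|x|^2$. Thus $u$ corresponds to the standard height function on
$S^3=\R^3\cup\{\infty\}$, and it has at least $\bi(L)$ local maxima on
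$c'$. By strict convexity, all of them are vertices.

Let $x$ be an interior vertex of the $i$-th arc. If $x$ is a local
maximum, then $\la\nabla u,t^-\ra\ge0\ge\la\nabla u,t^+\ra$. Since
$|\nabla u|\le n$ and $|t^--t^+|\le\theta(x)$, it follows that
$$
0\le\la\nabla u,t^-\ra\le n\,\theta(x).
$$
When the other coefficients are fixed, \eqref{half} shows that this
confines $\lambda_i$ to an interval of length at most $2n\theta(x)$. So
$x$ is a local maximum with probability at most $2n\theta(x)$. We add $n$
for the vertices $q_i$, take expectations, and use $T\ge2\pi$ to get
$$
\bi(L)\le n\bigl(1+2T(c')\bigr)
\le\Bigl(1+\frac1{2\pi}\Bigr)\Bigl(2+\frac3{2\pi}\Bigr)T^2<3T^2 .
$$
Taking the infimum over $c$ completes the proof.\qed

\end{document}
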